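\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathsf{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spn}[2]{\|#1\|_{S_{#2}}^{#2}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}

\begin{document}
\title{Schatten Norms in Matrix Streams, One Row at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
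\maketitle

\begin{abstract}
Braverman, Krauthgamer, Krishnan and Sinoff showed that for even $p\ge4$, the Schatten $p$-norm of a matrix with at most $k$ non-zeros per row and column can be $(1\pm\eps)$-approximated in $\floor{p/4}+1$ passes over a row-order stream, with $O_p(\eps^{-2}k^{3p/2-3})$ words of memory. We give a short, self-contained proof of this theorem. It builds the matrix up from its lightest row to its heaviest, and samples the increase caused by a single row. This increase is non-negative, is bounded by an eigenvalue estimate, and is computed exactly by a few sparse matrix-vector products. The argument needs no expansion into cycles and no random walks, and it gives the exponent $p-1$ in place of $3p/2-3$. A separate refinement gives the exponent $p/2+2$, within an additive $4$ of the known lower bound.
\end{abstract}

\section{Introduction}

A matrix that does not fit in memory can often still be scanned a few times, and one would like to learn about its singular values from these scans. A basic statistic of the singular values $\sigma_1,\ldots,\sigma_n$ of $A\in\R^{n\times n}$ is the \emph{Schatten $p$-norm}
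\[
  \|A\|_{S_p}\eqdef\Big(\sum_{l=1}^n\sigma_l^p\Big)^{1/p}.
\]
We consider \emph{row-order} streams, in which each scan, or pass, lists the non-zero entries of the first row, then those of the second row, and so on. The input is promised to be \emph{$k$-sparse}: no row and no column contains more than $k$ non-zeros.

Braverman, Krauthgamer, Krishnan and Sinoff~\cite{BKKS20} discovered that in this setting, for even $p$, the number of memory words need not grow with $n$. Their algorithm writes $\spn{A}{p}$ as a signed sum over cycles of rows and explores these cycles by adaptive random walks. Most of their proof is spent on organizing the cycles and on controlling the variance of the walks. This suggests the following question.
\begin{quote}
Is there a direct linear-algebraic reason why the dimension does not matter?
\end{quote}
We give such a reason. It consists of one telescoping identity and one application of the Cauchy--Schwarz inequality.

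\subsection{Main Result}

We use the conventions of~\cite{BKKS20}. Entries are integers of magnitude $\poly(n)$, a word has $O(\log n)$ bits, the bound $k$ is known to the algorithm, and $O_p(\cdot)$ hides a factor that depends only on $p$. (The proofs apply equally to real entries if a word can hold a real number.) The following theorem is proved in Sections~\ref{sec:prelim}--\ref{sec:implement}.

\begin{theorem}\label{thm:main}
Let $p\ge4$ be an even integer and let $\eps>0$. For a $k$-sparse matrix $A\in\R^{n\times n}$ in a row-order stream, $\floor{p/4}+1$ passes and $O_p(\eps^{-2}k^{p-1})$ words suffice to compute a number that lies in $(1\pm\eps)\spn{A}{p}$ with probability at least $2/3$.
\end{theorem}

Since $p-1\le 3p/2-3$ for all $p\ge4$, this implies the main theorem of Braverman et al.~\cite[Theorem~1.1]{BKKS20}, which is the same statement with space $O_p(\eps^{-2}k^{3p/2-3})$.

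\subsection{Extension of the Main Result}

Our estimator has the useful feature that a sample of small value can be recognized before it has consumed much memory. Abandoning such samples gives the next bound. It is proved in Section~\ref{sec:extension} and is not needed for Theorem~\ref{thm:main}. Table~\ref{tbl:results} lists the old and new bounds.

\begin{theorem}\label{thm:pruned}
Theorem~\ref{thm:main} also holds with space $O_p(\eps^{-2}k^{p/2+2})$ words.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Space for $k$-sparse row-order inputs and even $p\ge4$. The lower bound is for a small constant $\eps=\eps(p)$ and $k\le n^{2/p}$.}\label{tbl:results}
\medskip
\begin{tabular}{|lll|}
\hline
\textbf{Space} & \textbf{Passes} & \textbf{Reference}\\
\hline\hline
$O_p(\eps^{-2}k^{3p/2-3})$ words & $\floor{p/4}+1$ & \cite{BKKS20}\\
$O_p(\eps^{-2}k^{p-1})$ words & $\floor{p/4}+1$ & Theorem~\ref{thm:main}\\
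$O_p(\eps^{-2}k^{p/2+2})$ words & $\floor{p/4}+1$ & Theorem~\ref{thm:pruned}\\
\hline
$\Omega_p(k^{p/2-2})$ bits & $O_p(1)$ & \cite{BCKLWY18}, as adapted in \cite{BKKS20}\\
\hline
\end{tabular}
\end{table}

\subsection{Technical Overview}

Imagine inserting the rows $a_i$ into an empty matrix in order of increasing length, and let $z_i$ be the amount by which $\spn{\cdot}{p}$ grows when $a_i$ is inserted. The increments add up to $\spn{A}{p}$, and we estimate their sum by sampling one of them.

If the row is faded in continuously, then $z_i$ becomes $p/2$ times an average of quadratic forms $a_i^\top M^{p/2-1}a_i$, where $M$ is the sum of the outer products inserted so far. Everything we need can be read off this expression. It is non-negative because $M$ is positive semidefinite. It is at most $k^{p/2-1}\|a_i\|_2^p$ because no row inserted so far is longer than $a_i$. And it can be evaluated in $\floor{p/4}$ passes, because one pass multiplies a vector by $M$, and by symmetry only half of the multiplications are needed.

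For comparison, the proof in~\cite{BKKS20} rotates each cycle to start at its heaviest row and records the resulting multiplicities. It samples a path by a weighted random walk, and bounds the ratio between the contribution of the path and its probability using an $\ell_1$ and an $\ell_2$ projection lemma. This takes $p/2$ passes, and a modified estimator that joins two walks then reaches $\floor{p/4}+1$. Of these steps we retain only the $\ell_2$ inequality. Our samples take more memory each, but far fewer are needed, mainly because the relative variance of a non-negative estimator is at most linear in its relative range, whereas that of a signed one can be quadratic.

\subsection{Previous and Related Work}

Li and Woodruff~\cite{LW16} estimated even Schatten norms of $O(1)$-sparse matrices in one pass and space about $n^{1-2/p}$. Multi-pass and row-order algorithms, still with space polynomial in $n$, were given in~\cite{BCKLWY18}. The dimension-free bound is due to~\cite{BKKS20}, and we know of no other proof of it. Later work has addressed sliding windows~\cite{KS22} and linear sketches of general matrices~\cite{Yang26}.

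\paragraph{Sources of the ideas.}
From~\cite{BKKS20} we take the idea of sampling a seed row with probability proportional to $\|a_i\|_2^p$ and then ignoring all heavier rows. Our Fact~\ref{fact:rows} is their Fact~2.1, and the Cauchy--Schwarz step in our Lemma~\ref{lem:eig} is the one in their Lemma~3.2; both are proved in full below. They also observe that non-negative summands reduce the variance, and use this for matrices whose non-zero entries are positive and lie in a bounded range.

Sampling a term of a telescoping sum is the method of Alon, Matias and Szegedy~\cite{AMS99} for frequency moments. Indeed, if every row is a standard basis vector, then our estimator is theirs, applied to the reversed stream. Differentiating a trace along a segment of matrices is standard, and is used for row-order streams in~\cite{KS22}. Evaluating a long matrix product from both ends, one pass per step, appears in~\cite{BCKLWY18}. Our contribution is to telescope in order of row length, which makes the summands non-negative, bounded and cheap to compute all at once, whatever the signs of the entries.

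\section{Notation and Preliminaries}\label{sec:prelim}

We regard the rows $a_1,\ldots,a_n$ of $A$ as column vectors, so that $A^\top A=\sum_i a_ia_i^\top$, and write $\|\cdot\|$ for the Euclidean norm. Set
\[
  q\eqdef p/2,\qquad h\eqdef\floor{q/2}=\floor{p/4},\qquad
  Z\eqdef\spn{A}{p}=\tr\big((A^\top A)^q\big),\qquad
  W\eqdef\sum_i\|a_i\|^p .
\]
Zero rows are ignored throughout. We assume $A\neq0$ and $\eps<1$, since otherwise $0$ is a valid output.

\begin{fact}\label{fact:rows}
$W\le Z$.
\end{fact}
\begin{proof}
Write $AA^\top=U\operatorname{diag}(\sigma_l^2)U^\top$ with $U$ orthogonal. By Jensen's inequality,
$\|a_i\|^{2q}=\big(\sum_l U_{il}^2\sigma_l^2\big)^q\le\sum_l U_{il}^2\sigma_l^{2q}$. Now sum over $i$.
\end{proof}

\section{A Non-Negative Estimator for Even Schatten Norms}\label{sec:estimator}

\subsection{The Estimator}

Order the rows by length, breaking ties by index: write $j\prec i$ if $(\|a_j\|,j)$ is lexicographically smaller than $(\|a_i\|,i)$. For $t\in[0,1]$ define
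\begin{equation}\label{eq:def}
  M_i(t)\eqdef t\,a_ia_i^\top+\sum_{j\prec i}a_ja_j^\top,
  \qquad\text{and let}\qquad
  z_i\eqdef q\int_0^1 a_i^\top M_i(t)^{q-1}a_i\,dt .
\end{equation}
The estimator draws a \emph{seed} $i$ with probability $\|a_i\|^p/W$ and returns
\[
  Y\eqdef \frac{W}{\|a_i\|^p}\,z_i .
\]

\subsection{Analyzing the Estimator}

\begin{lemma}\label{lem:sum}
$\sum_i z_i=Z$.
\end{lemma}
\begin{proof}
By the product rule and cyclicity of the trace,
$\frac{d}{dt}\tr(M_i(t)^q)=q\,a_i^\top M_i(t)^{q-1}a_i$.
Hence $z_i=\tr(M_i(1)^q)-\tr(M_i(0)^q)$. If $i'$ is the successor of $i$ under $\prec$, then $M_i(1)=M_{i'}(0)$. The sum therefore telescopes, starting at the zero matrix and ending at $A^\top A$.
\end{proof}

\begin{lemma}\label{lem:eig}
For every $t\in[0,1]$, the eigenvalues of $M_i(t)$ lie in $[0,\,k\|a_i\|^2]$.
\end{lemma}
\begin{proof}
Let $x\in\R^n$. By Cauchy--Schwarz on the support of each row,
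\[
  0\le x^\top M_i(t)\,x
  \le\sum_{j\preceq i}\ip{a_j}{x}^2
  \le\sum_{j\preceq i}\|a_j\|^2\sum_{l\in\supp(a_j)}x_l^2
  \le k\|a_i\|^2\|x\|^2 .
\]
The last step holds because $\|a_j\|\le\|a_i\|$ and each column $l$ is in the support of at most $k$ rows.
\end{proof}

\begin{theorem}\label{thm:variance}
$\E[Y]=Z$ and $\Var(Y)\le qk^{q-1}Z^2$.
\end{theorem}
\begin{proof}
The expectation is $\sum_i z_i=Z$ by Lemma~\ref{lem:sum}. Lemma~\ref{lem:eig} and~\eqref{eq:def} give $0\le z_i\le qk^{q-1}\|a_i\|^p$, so by Fact~\ref{fact:rows} we have $0\le Y\le qk^{q-1}Z$. Thus $\E[Y^2]\le qk^{q-1}Z\cdot\E[Y]=qk^{q-1}Z^2$.
\end{proof}

\section{Implementing the Estimator in Row-Order Streams}\label{sec:implement}

Algorithm~\ref{alg:main} draws the seed and then computes the vectors $x_s\eqdef M_i(t)^s a_i$ for $s=1,\ldots,h$, one per pass. It keeps $t$ as a formal variable, so each coordinate of $x_s$ is a polynomial in $t$ of degree at most $s$, and the integral is evaluated exactly. Vectors are stored as lists of their non-zero coordinates.

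\begin{algorithm}[H]
\caption{Estimating $\spn{A}{p}$ for a $k$-sparse matrix $A$ in row-order}\label{alg:main}
\begin{algorithmic}[1]
\For{each of $m\eqdef\ceil{3qk^{q-1}/\eps^2}$ independent copies, in parallel}
  \State \textbf{in pass $1$:} compute $W$, draw $i$ with probability $\|a_i\|^p/W$, and set $x_0\gets a_i$
  \For{$s=1,\ldots,h$}
    \State \textbf{in pass $s+1$:} $x_s\gets t\ip{a_i}{x_{s-1}}a_i+\sum_{j\prec i}\ip{a_j}{x_{s-1}}a_j$\label{line:multiply}
  \EndFor
  \State $Y\gets qW\|a_i\|^{-p}\int_0^1\ip{x_h}{x_{q-1-h}}\,dt$\label{line:output}
\EndFor
\State \textbf{return} the mean of the $m$ values $Y$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Correctness.} We have $q-1-h\in\{h-1,h\}$, so both vectors in line~\ref{line:output} are available. Since $M_i(t)$ is symmetric, their inner product is $a_i^\top M_i(t)^{q-1}a_i$, and each copy computes the estimator of Section~\ref{sec:estimator}. By Theorem~\ref{thm:variance}, the output has mean $Z$ and variance at most $\eps^2Z^2/3$. Chebyshev's inequality bounds the failure probability by $1/3$.

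\emph{Passes.} The current row is collected in a buffer of $O(k)$ words. The first pass is reservoir sampling: the arriving row $a_j$ replaces the stored seed with probability $\|a_j\|^p/\sum_{l\le j}\|a_l\|^p$. In each later pass, the algorithm tests whether the arriving row satisfies $j\prec i$ by comparing it with the seed, and if so adds its term to the sum in line~\ref{line:multiply}. In particular, the rows are never sorted. The total is $h+1=\floor{p/4}+1$ passes.

\emph{Space.} At most $k\,|\supp(x_{s-1})|$ rows meet the support of $x_{s-1}$, and each has at most $k$ non-zeros. By induction, computing $x_s$ touches at most $k^{2s+1}$ coordinates. This is at most $k^q$, except when $q$ is even and $s=h$. In that case line~\ref{line:output} needs only $\ip{x_h}{x_{h-1}}$, so we store only the coordinates of $x_h$ that lie in $\supp(x_{h-1})$. A coordinate consists of at most $h+1$ integer coefficients of magnitude $n^{O(p)}$, and thus takes $O_p(1)$ words, as do $Y$ and the rational sampling probabilities. The total is $m\cdot O_p(k^q)=O_p(\eps^{-2}k^{p-1})$ words.
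\end{proof}

\section{Less Space by Abandoning Samples Early}\label{sec:extension}

We now prove Theorem~\ref{thm:pruned}. Each multiplication may increase the memory of a copy by a factor of $k^2$, and we compensate by reducing the number of copies by the same factor. The tools are two classical Monte Carlo devices: random termination of samples (``Russian roulette''), and sampling until a fixed number of successes~\cite{Hal45,DKLR00}.

For $0\le d\le q-1$ define
\[
  \mu_d(i)\eqdef\int_0^1\frac{a_i^\top M_i(t)^d a_i}{k^d\|a_i\|^{2d+2}}\,dt .
\]
By Lemma~\ref{lem:eig}, $1=\mu_0(i)\ge\mu_1(i)\ge\cdots\ge\mu_{q-1}(i)\ge0$. For a random seed $i$ we have $Y=qk^{q-1}W\mu_{q-1}(i)$, so Theorem~\ref{thm:variance} and Fact~\ref{fact:rows} give
\begin{equation}\label{eq:rho}
  \rho\eqdef\E[\mu_{q-1}(i)]=\frac{Z}{qk^{q-1}W}\ge\frac1{qk^{q-1}} .
\end{equation}
As $W$ is known after the first pass, it suffices to estimate $\rho$.

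\begin{lemma}\label{lem:moments}
$\E[\mu_d(i)]\le(q+1)k^{q-1-d}\rho$ for all $0\le d\le q-1$.
\end{lemma}
\begin{proof}
Apply the inequality $\lambda^d\le1+\lambda^{q-1}$, valid for $\lambda\ge0$, to the eigenvalues of $M_i(t)/\|a_i\|^2$. This gives $k^d\mu_d(i)\le1+k^{q-1}\mu_{q-1}(i)$. Take expectations and use $1\le qk^{q-1}\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pruned}]
We may assume $\eps\ge1/n$, since otherwise the whole matrix fits in $O(\eps^{-2})$ words. All counters below then take $O_p(1)$ words.

Call the pass that computes $x_s$ \emph{round $s$}, and let $d_s\eqdef\min\{2s,q-1\}$. At the end of round $s$, a copy can compute $\mu_{d_s}(i)$, from $\ip{x_s}{x_s}$ if $s<h$, and from line~\ref{line:output} if $s=h$. Every copy is alive after round $0$, and we let a live copy survive round $s\ge1$ with probability $\mu_{d_s}(i)/\mu_{d_{s-1}}(i)$. A copy is then alive after round $s$ with probability $\E[\mu_{d_s}(i)]$. In particular it \emph{succeeds}, meaning that it survives round $h$, with probability $\rho$.

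Consider first an infinite sequence of independent copies, and set
\[
  r\eqdef\ceil{24/\eps^2},\qquad N\eqdef\floor{2r/\rho},\qquad
  m_s\eqdef12h(q+1)\,r\,k^{q-1-2s}\quad(0\le s<h).
\]
Let $T$ be the position of the $r$-th success. Each of the following events has probability at least $5/6$.
\begin{enumerate}
\item[(a)] $T\in(1\pm\eps/2)\,r/\rho$. Indeed, $T$ is a sum of $r$ independent geometric variables, so it has mean $r/\rho$ and variance at most $r/\rho^2$, and Chebyshev's inequality applies.
\item[(b)] For every $0\le s<h$, at most $m_s$ of the first $N$ copies are alive after round $s$. Indeed, by Lemma~\ref{lem:moments} their expected number is at most $2r(q+1)k^{q-1-2s}=m_s/(6h)$, and we apply Markov's inequality and a union bound.
\end{enumerate}

The algorithm starts only the first $m_0$ copies, and after each round $s<h$ it keeps only the first $m_s$ of its live copies. It outputs $qk^{q-1}W\cdot r/T'$, where $T'$ is the original position of the $r$-th success that it finds, or $0$ if it finds fewer than $r$.

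With probability at least $2/3$, both events hold. By~(b), all of the first $N$ copies are started, and none is dropped while alive. By~(a), $T\le N$. Hence $T'=T$ and $r/T'\in(1\pm\eps)\rho$, so by~\eqref{eq:rho} the output lies in $(1\pm\eps)Z$.

Finally, round $0$ uses $O_p(m_0k)=O_p(\eps^{-2}k^q)$ words. For $0\le s<h$, round $s+1$ runs at most $m_s$ copies with $O_p(k^{2s+3})$ words each, for a total of $O_p(\eps^{-2}k^{q+2})$ words.
\end{proof}

\begin{thebibliography}{BCKLWY18}

\bibitem[AMS99]{AMS99}
N.~Alon, Y.~Matias, and M.~Szegedy.
The space complexity of approximating the frequency moments.
\emph{J. Comput. Syst. Sci.}, 58(1):137--147, 1999.

\bibitem[BCKLWY18]{BCKLWY18}
V.~Braverman, S.~R. Chestnut, R.~Krauthgamer, Y.~Li, D.~P. Woodruff, and L.~F. Yang.
Matrix norms in data streams: Faster, multi-pass and row-order.
In \emph{ICML}, PMLR 80:649--658, 2018. arXiv:1609.05885.

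\bibitem[BKKS20]{BKKS20}
V.~Braverman, R.~Krauthgamer, A.~Krishnan, and R.~Sinoff.
Schatten norms in matrix streams: Hello sparsity, goodbye dimension.
In \emph{ICML}, PMLR 119:1100--1110, 2020. Statement numbers refer to arXiv:1907.05457.

\bibitem[DKLR00]{DKLR00}
P.~Dagum, R.~Karp, M.~Luby, and S.~Ross.
An optimal algorithm for Monte Carlo estimation.
\emph{SIAM J. Comput.}, 29(5):1484--1496, 2000.

\bibitem[Hal45]{Hal45}
J.~B.~S. Haldane.
On a method of estimating frequencies.
\emph{Biometrika}, 33(3):222--225, 1945.

\bibitem[KS22]{KS22}
R.~Krauthgamer and S.~Sapir.
Smoothness of Schatten norms and sliding-window matrix streams.
\emph{Inform. Process. Lett.}, 177:106254, 2022. arXiv:2103.08211.

\bibitem[LW16]{LW16}
Y.~Li and D.~P. Woodruff.
On approximating functions of the singular values in a stream.
In \emph{STOC}, pages 726--739, 2016. arXiv:1604.08679.

\bibitem[Yan26]{Yang26}
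L.~F. Yang.
Near-optimal bounds for sketching the Schatten norms.
arXiv:2608.22247, 2026.

\end{thebibliography}
\end{document}
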